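\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{constr}{Construction}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}

\title{Efficient Decoding of Generalized Reed--Solomon Codes from Permutations, Insertions, and Deletions near the Half-Singleton Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code of length $n$ and dimension $k$ corrects at most $n-2k+1$ insertion-deletion (insdel) errors. Random Reed--Solomon codes approach this half-Singleton bound over polynomial-size alphabets, even when the coordinates are permuted. The known polynomial-time decoders, however, need either a bounded dimension or a number $t$ of errors with $tk=O(n)$.

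We give a polynomial-time decoder that approaches the bound at every rate. For each fixed $\epsilon>0$, we construct random generalized Reed--Solomon codes over fields of size $n^{O_\epsilon(1)}$ that, with high probability, can be decoded from any $(1-\epsilon)n-2k$ insdel errors in deterministic polynomial time. The adversary may also cut the codeword into $n/\log n$ pieces and rearrange them.

With symbols of $O_\epsilon(\log^2 n)$ bits, the same algorithm decodes in polynomial time from an arbitrary coordinate permutation followed by $(1-\epsilon)n-2k$ insdel errors.
\end{abstract}

\begin{IEEEkeywords}
Generalized Reed--Solomon code, insertion-deletion code, permutation channel, list recovery.
\end{IEEEkeywords}

\section{Introduction}

Reed--Solomon (RS) codes are useful against substitutions and erasures for two reasons: their distance is optimal, and they can be decoded efficiently. For insertion-deletion (insdel) errors, the analogue of the first property is now well understood. The benchmark is the half-Singleton bound of Cheng, Guruswami, Haeupler and Li~\cite{CGHL}, by which an $[n,k]$ linear code corrects at most $n-2k+1$ insdel errors. Con, Shpilka and Tamo~\cite{CST} showed that RS codes attain it over large fields. Con, Guo, Li and Zhang~\cite{CGLZ} showed that random RS codes come within $\epsilon n$ of it over linear-size fields; see also~\cite{VHT}. Generalized Reed--Solomon (GRS) codes, in which each coordinate is scaled by a fixed nonzero multiplier, were studied in this setting in~\cite{WMS,TS,Liu}.

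Motivated by anonymous secret sharing, Con~\cite{Con} allowed the adversary to permute the coordinates before making insdel errors. He proved that RS codes still attain the bound over exponentially large fields. Zhang, Sun, Zhang and Ge~\cite{ZSZG} reduced the field size to a polynomial in $n$, at the cost of an $\epsilon n$ gap.

Much less is known about decoding. For $k=2$ there are linear-time decoders~\cite{Singhvi,ZSZG}. For fixed $k$, Fan, Kuijper and Zhu~\cite{FKZ} decode MDS codes in time $O(n^{k+3})$. Banerjee, Con, Wachter-Zeh and Yaakobi~\cite{BCWY} correct $t$ errors in polynomial time when $tk=O(n)$, which at constant rate means a bounded number of errors. Efficient decoding near the half-Singleton bound is listed as an open problem in~\cite{ZSZG,VHT}. Outside the RS family, efficiently decodable linear insdel codes were built in~\cite{CGHL,CSTlinear,GCY}. The explicit codes of Gross, Con and Yaakobi~\cite{GCY} correct a $\delta$ fraction of errors at rate close to $1/2-2\sqrt\delta$, whereas the bound permits $(1-\delta)/2$.

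\begin{table}[t!]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Setting & Code & Insdel errors & Alphabet size & Decoding time & Reference\\ \hline
Perm.-insdel & RS, $k=2$ & exact & $O(n^3)$ & $O(n)$ on average & \cite{ZSZG}\\ \hline
Insdel & optimal RS, fixed $k$ & exact & $n^{O(k)}$ & $O(n^{k+3})$ & \cite{CST,FKZ}\\ \hline
Insdel & RS & $O(n/k)$ & polynomial & polynomial & \cite{BCWY}\\ \hline
Insdel & random RS & $\epsilon$-gap & $O_\epsilon(n)$ & -- & \cite{CGLZ,VHT}\\ \hline
Perm.-insdel & random RS & $\epsilon$-gap & polynomial & -- & \cite{ZSZG}\\ \hline
Insdel & random GRS & $\epsilon$-gap & $n^{O_\epsilon(1)}$ & $n^{O_\epsilon(1)}$ & Theorem~\ref{thm:poly}\\ \hline
Perm.-insdel & random GRS & $\epsilon$-gap & $n^{O_\epsilon(\log n)}$ & $n^{O_\epsilon(1)}$ & Theorem~\ref{thm:perm}\\ \hline
\end{tabular}
\caption{Decoders for RS and GRS codes. ``Exact'' and ``$\epsilon$-gap'' give the distance from the half-Singleton bound. A dash means that no efficient decoder is given.}
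\label{tab}
\end{table}

In this paper we solve the decoding problem for a family of GRS codes over polynomial-size fields, at every rate and up to an $\epsilon n$ gap. Table~\ref{tab} compares the result with earlier work. We know of no previous polynomial-time decoder for RS or GRS codes of constant rate against a linear number of insdel errors.

\subsection{Our results}

Our codes use the evaluation points $1,2,\dots,n$. Only the multipliers are random.

\begin{theorem}[Details in Theorem~\ref{thm:main}]\label{thm:poly}
Fix $\epsilon\in(0,1)$, let $n$ be sufficiently large, and let $2k\le(1-\epsilon)n$. One can efficiently sample an $[n,k]$ GRS code over a field of size $n^{O_\epsilon(1)}$ that has the following property with probability at least $1-2^{-n}$. A deterministic $n^{O_\epsilon(1)}$-time algorithm recovers every codeword from every pattern of at most $(1-\epsilon)n-2k$ insdel errors. This remains true if the codeword is first cut into at most $n/\log n$ pieces that are rearranged arbitrarily.
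\end{theorem}

These codes also tolerate arbitrary permutations in the information-theoretic sense. To decode arbitrary permutations efficiently, we lengthen the symbols by a logarithmic factor.

\begin{theorem}[Details in Theorem~\ref{thm:main}]\label{thm:perm}
Over a field of size $n^{O_\epsilon(\log n)}$, the conclusion of Theorem~\ref{thm:poly} holds against an arbitrary coordinate permutation followed by at most $(1-\epsilon)n-2k$ insdel errors. The running time is still $n^{O_\epsilon(1)}$.
\end{theorem}

As in~\cite{Con}, Theorem~\ref{thm:perm} gives a Shamir-type secret-sharing scheme. The secret is $f(0)$ for a random polynomial $f$ of degree less than $k$, and the shares are the coordinates of its codeword. Shares have $O_\epsilon(\log^2n)$ bits, and any $k-1$ of them are uniform and independent of the secret. Any $2k+\lceil\epsilon n\rceil$ of them, given without labels, reveal the secret in polynomial time.

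The multipliers are essential to our proof, so the problem remains open for RS codes without multipliers. The exponents hidden in $O_\epsilon(\cdot)$ are very large, and we have not tried to reduce them.

The difficulty in decoding is that each coordinate has linearly many candidate values. The proof has three steps.
\begin{itemize}
\item[1.] Interpolation in $O(\log n)$ variables copes with that many candidates and yields algebraic relations among nearby values of the message. We do not solve these relations. We use them to test guesses about where a received symbol came from, on coordinates that took no part in the interpolation.
\item[2.] The coordinates are split into classes whose multipliers come from a tower of subfields. The test for a class depends only on a small projection of the data. Its description is therefore much shorter than that of the multipliers of the class.
\item[3.] A symbol that is accepted at many coordinates can be computed from a short transcript of the decoder. Any $k$ such genuine symbols determine the message, and further ones would then determine their own random multipliers. Hence not many more than $k$ genuine symbols are lost. More than $k$ others end up in lists of constant size, and list recovery finishes the job.
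\end{itemize}

Several tools come from earlier work. The interpolation follows Guruswami--Sudan~\cite{GS} and its multivariate versions~\cite{PV,GR,GUV}, with a counting argument like the one in Roth's theorem~\cite{Roth}. Evaluation points in a subfield are used as in~\cite{GX}. Reductions from insdel decoding to list recovery appear in~\cite{HSS,BCWY}. The last step calls the capacity-achieving list recovery algorithm of Jeronimo~\cite{Jer}, which builds on Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ}.

\subsection{Organization}
Section~\ref{sec:prelim} defines the error model and recalls list recovery and the faulty index method. Section~\ref{sec:code} constructs the code and proves that it is robust against permutations. Section~\ref{sec:dec} describes and analyzes the decoder. Section~\ref{sec:end} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and generalized Reed--Solomon codes}

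We write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. Logarithms are to base $2$. For a field $K$, let $K[X]_{<k}$ be the space of polynomials of degree less than $k$.

\begin{defn}[GRS code]
Let $K$ have characteristic $p>n$, and let $\mathbf v\in(K^*)^n$. Viewing $[n]$ as a subset of $\F_p$, define
$$\mathrm{GRS}_{n,k}(\mathbf v)=\{(v_1f(1),\dots,v_nf(n)):f\in K[X]_{<k}\}.$$
We write $w_i=v_i^{-1}$.
\end{defn}

\subsection{Insertions, deletions, and permutations}

\begin{defn}
A \emph{$(B,t)$-adversary} cuts a codeword into at most $B$ intervals, called \emph{pieces}, concatenates the pieces in any order, and then makes at most $t$ insdel errors. A code is \emph{robust against the $t$-permutation-insdel adversary} if no two distinct codewords, viewed as multisets, share $n-t$ symbols.
\end{defn}

The case $B=1$ is the ordinary insdel model. The case $B=n$ is the permutation-insdel model of~\cite{Con,ZSZG}, and our notion of robustness is the one used there.

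We call elements of $[n]$ \emph{indices}, and coordinates of the received word $\mathbf y=(y_1,\dots,y_N)$ \emph{positions}. Let $f$ be the message and $G\subseteq[n]$ the set of indices that are not deleted. There is an injection $\pi:G\to[N]$ with
\begin{equation}\label{eq:run}
y_{\pi(i)}=v_if(i)\qquad(i\in G).
\end{equation}
Positions in $\pi(G)$ are \emph{genuine}, and the others are \emph{inserted}. The bound on the errors reads $(n-|G|)+(N-|G|)\le t$. For $t\le n$ this gives $N\le2n$ and $|G|\ge n-t$.

\subsection{List recovery}

\begin{lemma}[{\cite[Theorem 1.1]{Jer}}]\label{lem:jer}
Fix $\gamma\in(0,1)$ and an integer $T\ge1$. Let $n$ be sufficiently large, let $p>n$ be prime, and let $1\le k\le(1-\gamma)n$. Given sets $S_1,\dots,S_n\subseteq\F_p$ of size at most $T$, a deterministic algorithm finds, in time $p^{O_{\gamma,T}(1)}$, all $f\in\F_p[X]_{<k}$ such that $f(i)\in S_i$ for at least $k+\gamma n$ indices $i$.
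\end{lemma}

We need this over extension fields of growing degree. The following proof adapts the tree argument of~\cite{GGR} for interleaved codes.

\begin{lemma}\label{lem:LR}
Lemma~\ref{lem:jer} also holds for $S_i\subseteq\F_{p^m}$ and $f\in\F_{p^m}[X]_{<k}$, with running time $(pm)^{O_{\gamma,T}(1)}$.
\end{lemma}

\begin{proof}
Identify $\F_{p^m}$ with $\F_p^m$. Since the evaluation points lie in $\F_p$, evaluation acts separately on the coordinates $f_1,\dots,f_m$ of $f$. For a tuple $\mathbf f=(f_1,\dots,f_\nu)$ of polynomials in $\F_p[X]_{<k}$, let $P(\mathbf f)$ be the set of pairs $(i,x)$ such that $x\in S_i$ and the first $\nu$ coordinates of $x$ are $f_1(i),\dots,f_\nu(i)$. Call $\mathbf f$ \emph{alive} if these pairs involve at least $k+\gamma n$ indices.

The alive tuples form a tree under extension, and its nodes of depth $m$ are the desired polynomials. Applying Lemma~\ref{lem:jer} to the next coordinate of the lists finds all children of a node. In particular, a node has at most $\Lambda=p^{O_{\gamma,T}(1)}$ children.

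Let $\mathbf f'$ and $\mathbf f''$ be distinct children of $\mathbf f$. Then $|P(\mathbf f)\setminus P(\mathbf f'')|>\gamma n$. Otherwise $P(\mathbf f')\cap P(\mathbf f'')$ would involve at least $k$ indices, and the last entries of $\mathbf f'$ and $\mathbf f''$ would be equal. The root has at most $Tn$ pairs, so every path from the root branches at most $T/\gamma$ times. Each level therefore has at most $\Lambda^{T/\gamma}$ nodes, and we can build the tree level by level.
\end{proof}

\subsection{The faulty index method}

The next lemma is a form of the method of~\cite{GZ,CGLZ}, which is also used in~\cite{ZSZG}.

\begin{lemma}\label{lem:faulty}
Let $\mathbf M$ be a matrix whose entries are linear forms in $V_1,\dots,V_n$ over $K$, with each variable occurring in at most two rows. Suppose that, for every set of fewer than $u$ variables, the rows avoiding those variables have full column rank over $K(V_1,\dots,V_n)$. Let $v_1,\dots,v_n$ be independent, each uniform on a subset of $K$ of size at least $q_0$. Then $\mathbf M(\mathbf v)$ has full column rank except with probability at most $(2n/q_0)^u$.
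\end{lemma}

\begin{proof}
For each $\mathcal R\subseteq[n]$ with $|\mathcal R|<u$, fix a nonzero maximal minor $P_{\mathcal R}$ that avoids the variables indexed by $\mathcal R$. It has degree at most $2$ in each variable. Suppose that $\mathbf M(\mathbf v)$ does not have full column rank, so all these minors vanish at $\mathbf v$. For $s=1,\dots,u$, let $i_s$ be the first index $i$ such that substituting $v_1,\dots,v_i$ turns $P_{\{i_1,\dots,i_{s-1}\}}$ into the zero polynomial. The indices $i_s$ are distinct.

Now fix one of the at most $n^u$ possible sequences $(i_1,\dots,i_u)$, and reveal $v_1,v_2,\dots$ in order. For this sequence to occur, each $v_{i_s}$ must be a root of a nonzero polynomial of degree at most $2$ determined by $v_1,\dots,v_{i_s-1}$. This has probability at most $(2/q_0)^u$.
\end{proof}

\section{The Random Code}\label{sec:code}

From now on $\epsilon\in(0,1)$ is fixed and $n$ is sufficiently large in terms of $\epsilon$. We are given $B\in[n]$ and $k\ge1$ with $2k\le(1-\epsilon)n$, and we put $t=\lfloor(1-\epsilon)n\rfloor-2k$.

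\subsection{Construction}

Set
$$M=\lceil8/\epsilon\rceil,\qquad\eta=\frac1{3M^2},\qquad\gamma=\frac\epsilon4.$$
Starting from $D_M=1$ and $T_{M+1}=0$, define integers for $c=M,M-1,\dots,1$ by
\begin{equation}\label{eq:const}
r_c=\frac{600D_c(T_{c+1}+3)}{\eta},\qquad T_c=\frac{4r_c}\eta,\qquad D_{c-1}=r_cD_c.
\end{equation}
Both $r_c$ and $T_c$ decrease as $c$ increases. Put $\theta=\eta^2/(9600D_0)$. All these numbers depend only on $\epsilon$. Finally, let $C_0$ be a constant that is sufficiently large in terms of them, and put
$$L=\max\Big\{1,\min\big\{\lceil\log n\rceil,\lfloor\eta n/B\rfloor\big\}\Big\},\qquad m_0=\left\lceil\frac{C_0\lceil\log n\rceil}{L}\right\rceil,\qquad m=D_0m_0.$$
We record that
\begin{equation}\label{eq:L}
B(L-1)\le\eta n,\quad m_0\ge C_0,\quad m_0L\ge C_0\log n,\quad mL=O_\epsilon(\log n),\quad m=O_\epsilon\Big(1+\frac{B\log n}n\Big).
\end{equation}

\begin{constr}\label{constr}
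Choose a prime $p$ with $n<p\le2n$, and let $K=\F_{p^m}$. Let
$$\F_p\subseteq K_0\subset K_1\subset\dots\subset K_M=K$$
be the tower with $[K_0:\F_p]=m_0$ and $[K_c:K_{c-1}]=r_c$. Split $[n]$ into consecutive intervals $I_1,\dots,I_M$ of size at most $\lceil n/M\rceil$, called \emph{classes}. For $i\in I_c$, draw $v_i$ uniformly from $K_c^*$, independently for all $i$. Repeat the draw until $\mathbf v$ is in \emph{general position}: for every $c$, any $r_c$ of the elements $w_i$ with $i\in I_c$ are linearly independent over $K_{c-1}$. Output $\mathrm{GRS}_{n,k}(\mathbf v)$.
\end{constr}

In a single draw, $r_c$ given elements of class $I_c$ are dependent with probability at most $2/|K_{c-1}|$. General position therefore fails with probability at most $2Mn^{r_1}/|K_0|\le1/2$. It can be checked in polynomial time because the $r_c$ are constants. Until Section~\ref{sec:proof}, all probabilities refer to a single draw, in which the $v_i$ are independent.

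We next define one projection for each class. Fix a basis of $K$ over $K_c$, and write $x\in K$ as $(x_1,\dots,x_{D_c})\in K_c^{D_c}$. With $\mathrm{Tr}$ the trace from $K_c$ to $K_{c-1}$, put
$$\lambda_c(x)=(\mathrm{Tr}(x_1),\dots,\mathrm{Tr}(x_{D_c}))\in K_{c-1}^{D_c}.$$
We identify the target $\F_p$-linearly with $\F_p^{d_c}$, where $d_c=m/r_c\ge m_0$.

\begin{lemma}\label{lem:proj}
The map $\lambda_c$ is $K_{c-1}$-linear. If $\mathbf v$ is in general position, then any $x\in K$ is determined by the values $\lambda_c(w_ix)$ for any $r_c$ distinct indices $i\in I_c$, together with those $w_i$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, the $w_i$ form a basis of $K_c$ over $K_{c-1}$, and $\lambda_c(w_ix)$ lists the traces $\mathrm{Tr}(w_ix_\nu)$. The trace form is nondegenerate, so these determine each $x_\nu$.
\end{proof}

\subsection{Robustness}

We first show that the received word determines the codeword. The split into two cases parallels the $\mathbf A$- and $\mathbf V$-matrices of~\cite{Con,ZSZG}, with the multipliers as variables.

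\begin{prop}\label{prop:robust}
With probability at least $1-2^{-2n}$, the code $\mathrm{GRS}_{n,k}(\mathbf v)$ is robust against the $t$-permutation-insdel adversary.
\end{prop}

\begin{proof}
Put $\Delta=\lceil\epsilon n\rceil$, so that $n-t=2k+\Delta$. Suppose that the codewords of $f$ and $g$ share $n-t$ symbols. Then there is a directed graph $\Gamma$ on $[n]$ with $2k+\Delta$ edges, and with all in-degrees and out-degrees at most one, such that
\begin{equation}\label{eq:edge}
v_if(i)=v_jg(j)\qquad\text{for every edge }(i,j)\text{ of }\Gamma.
\end{equation}
The graph is a disjoint union of paths and cycles, where loops count as cycles. Fix $\Gamma$. We apply Lemma~\ref{lem:faulty} with $u=\lceil\Delta/4\rceil$ to show that \eqref{eq:edge} almost certainly forces $f=g$. Note that fewer than $u$ variables occur in fewer than $\Delta/2$ rows.

\emph{Case 1: $\Gamma$ has at least $k+\Delta/2$ cycles.} Summing \eqref{eq:edge} around a cycle $O$ gives $\sum_{i\in O}v_i(f-g)(i)=0$. Let $\mathbf M$ be the matrix of these equations in the $k$ coefficients of $f-g$, with $V_i$ in place of $v_i$. Any $k$ rows have a nonzero determinant: setting one variable of each cycle to $1$ and the others to $0$ gives a Vandermonde matrix. So Lemma~\ref{lem:faulty} applies.

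\emph{Case 2: $\Gamma$ has fewer than $k+\Delta/2$ cycles.} Let $\mathbf M$ be the matrix of \eqref{eq:edge} in the $2k$ coefficients of $f$ and $g$. Delete fewer than $\Delta/2$ edges. The remaining graph has $e\ge2k$ edges, $z_1$ loops and $z_2$ longer cycles, with $e-z_1-z_2\ge k$. We show that its rows have full column rank.

Color the edges that are not loops red or blue, so that every longer cycle receives both colors. Reversing the blue edges and dropping the loops gives an acyclic graph. Hence there are nonnegative integers $a_i$ with $a_i<a_j$ on red edges $(i,j)$ and $a_i>a_j$ on blue edges. Substitute $V_i=Z^{a_i}$, divide each row by its lowest power of $Z$, and set $Z=0$. A red edge becomes the equation $f(i)=0$, a blue edge becomes $g(j)=0$, and a loop becomes $f(i)=g(i)$.

If $z_2\ge k$, there are at least $k$ edges of each color, so $f=g=0$. If $z_2<k$, we can choose the coloring with exactly $k$ blue edges, because $z_2\le k\le e-z_1-z_2$. Then $g=0$. So $f$ vanishes at the tails of the other $e-k\ge k$ edges, and $f=0$. The specialized system has full column rank, and hence so does the original one. Again Lemma~\ref{lem:faulty} applies.

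There are at most $(n+1)^n$ graphs $\Gamma$, and we may take $q_0=|K_0|-1\ge n^{m_0}$. The failure probability is at most $(n+1)^n(2n^{1-m_0})^{\epsilon n/4}$, which is at most $2^{-2n}$ when $C_0\ge10/\epsilon$.
\end{proof}

\section{The Decoding Algorithm}\label{sec:dec}

The decoder treats the classes in the order $I_M,\dots,I_1$. Stage $c$ produces a list $S_i\subseteq K$ of constant size for each $i\in I_c$. It uses the received symbols for the lower classes, and the lists already computed for the higher classes.

\subsection{Local relations}

The first lemma finds a relation among $s$ unknown polynomials from lists of partial evaluations. The lists may be exponentially large in $s$.

\begin{lemma}\label{lem:interp}
There is a constant $C_\gamma\ge1$ with the following property. For each $a\in[n]$, let $\mathcal F_a$ be a family of at most $\ell$ pairs $(J,z)$ with $J\subseteq[s]$ and $z\in\F_p^J$, where $s\ge C_\gamma\log(2\ell)$. In time polynomial in $n$, $\ell$ and $2^s$, one can compute $Q\in\F_p[X,Y_1,\dots,Y_s]$, multilinear in $Y_1,\dots,Y_s$, such that:
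\begin{itemize}
\item[1.] For every $a\in\F_p$, the polynomial $Q(a,Y_1,\dots,Y_s)$ is nonzero.
\item[2.] Let $h_1,\dots,h_s\in\F_p[X]_{<k}$. Suppose that for each $a$ in some subset of $[n]$ there is a set $J_a$ with $(J_a,(h_u(a))_{u\in J_a})\in\mathcal F_a$, and that $\sum_a|J_a|\ge(k+\gamma n)s$. Then $Q(X,h_1(X),\dots,h_s(X))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\zeta=\gamma/4$. Choose $C_\gamma$ so that the hypothesis on $s$ implies $s\ge8/\gamma$ and $2\ell s<\exp(2\zeta^3s)$. Write $Y_\Omega=\prod_{u\in\Omega}Y_u$. We look for $Q$ in the span of the monomials $X^eY_\Omega$ with $e<n$ and $|\Omega|\le s/2$. This space has dimension at least $n2^{s-1}$.

Consider $(J,z)\in\mathcal F_a$ with $|J|\ge\zeta s$, and extend $z$ by zeros. We require the coefficient of $X^eY_\Omega$ in $Q(X+a,Y+z)$ to vanish whenever
$$e+|\Omega\cap J|<(1/2-\zeta)|J|.$$
By Hoeffding's inequality, this imposes at most $s2^s\exp(-2\zeta^2|J|)\le s2^s\exp(-2\zeta^3s)$ linear conditions. The total number of conditions is less than $n2^{s-1}$, so linear algebra gives a nonzero solution $Q$.

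In the situation of Item 2, the polynomial $P(X)=Q(X,h_1(X),\dots,h_s(X))$ has degree less than $n+sk/2$. If $|J_a|\ge\zeta s$, then $P$ vanishes at $a$ to order at least $(1/2-\zeta)|J_a|$. The sum of these orders is at least
$$\frac12\sum_a|J_a|-\frac32\zeta sn\ \ge\ \frac{sk}2+\frac{\gamma sn}8\ \ge\ \frac{sk}2+n.$$
Hence $P=0$. Finally, divide $Q$ by the greatest common divisor of its coefficients in $\F_p[X]$. This preserves Item 2 and ensures Item 1.
\end{proof}

We will compute such a relation for every set of $s$ variables out of a larger collection. Together these relations leave few solutions, by the usual leading-monomial proof of Sauer--Shelah type bounds.

\begin{lemma}\label{lem:few}
Let $\mathcal V$ be a finite set of variables. For every $s$-subset $\Sigma\subseteq\mathcal V$, let $Q_\Sigma$ be a nonzero multilinear polynomial over $\F_p$ in the variables of $\Sigma$. Then the $Q_\Sigma$ have at most $2^{|\mathcal V|}p^s$ common zeros in $\F_p^{\mathcal V}$.
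\end{lemma}

\begin{proof}
Let $Z$ be the set of common zeros, and fix a monomial order. A monomial involving at least $s$ variables is divisible by the leading monomial of some $Q_\Sigma$. As a function on $Z$, it is therefore a combination of smaller monomials. The same holds for a monomial with an exponent at least $p$, since $Y^p=Y$ on $\F_p$. So the $|Z|$-dimensional space of functions on $Z$ is spanned by the monomials that involve fewer than $s$ variables and have all exponents below $p$. There are at most $2^{|\mathcal V|}p^s$ of them.
\end{proof}

\subsection{Windows and placements}

\begin{defn}
A \emph{window} is an interval $W_a=[a,a+L-1]$ of integers that meets $[n]$. It is \emph{proper} if it is contained in one class. A \emph{placement} on a proper window $W$ is an increasing map $\phi:J\to[N]$, where $J\subseteq W$, whose image lies within $2L/\eta$ consecutive positions. Its \emph{pairs} are $(i,\phi(i))$ for $i\in J$. A window $W$ is \emph{regular} if it is proper and the restriction of $\pi$ to $G\cap W$ is a placement.
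\end{defn}

A placement is a guess about how part of a window appears in $\mathbf y$. A window has at most $2^L\cdot2n\cdot2^{2L/\eta}$ placements. Since $L\le\lceil\log n\rceil$, we can fix an integer $\ell=n^{O_\epsilon(1)}$, independent of $C_0$, that exceeds both this number and $(T_1+2)^L$.

\begin{lemma}\label{lem:regular}
For any output of a $(B,t)$-adversary, at most $3\eta n$ windows are not regular.
\end{lemma}

\begin{proof}
At most $(M+1)L\le\eta n$ windows are not proper. By \eqref{eq:L}, at most $B(L-1)\le\eta n$ proper windows meet two pieces.

Let $W$ be a proper window inside one piece. Then $\pi$ is increasing on $G\cap W$. Every genuine position between the first and last element of $\pi(G\cap W)$ comes from $W$. If $W$ is not regular, this range therefore contains more than $L/\eta$ inserted positions. A given inserted position lies in the range of $W$ only if the nearest genuine position to its left comes from $W$, and this holds for at most $L$ windows. There are at most $n$ inserted positions, so at most $\eta n$ windows are of this last kind.
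\end{proof}

\subsection{The decoder}

Fix a stage $c$. We use variables $Y_{\nu,u}$ for $(\nu,u)\in[d_c]\times[0,L-1]$, and put $s_c=\lceil\theta d_cL\rceil$. By \eqref{eq:L} and the choice of $C_0$,
\begin{equation}\label{eq:s}
C_\gamma\log(2\ell)\le s_c\le2\theta d_cL.
\end{equation}
An \emph{assignment} on a proper window $W_a$ is a map $z:J\to\F_p^{d_c}$ with $J\subseteq W_a$. For $a+u\in J$, it gives $Y_{\nu,u}$ the $\nu$-th coordinate of $z(a+u)$ as its value. A placement $\phi$ \emph{induces} the assignment $i\mapsto\lambda_c(w_iy_{\phi(i)})$.

Each proper window $W_a$ has a family of \emph{candidates}, defined as follows.
\begin{itemize}
\item If $W_a$ lies in a class below $I_c$, the candidates are the assignments induced by its placements.
\item If $W_a$ lies in a class above $I_c$, they are all assignments $z$ with $z(i)\in\lambda_c(S_i)$ throughout the domain of $z$.
\item If $W_a$ lies in $I_c$, there are none.
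\end{itemize}
We will have $|S_i|\le T_1+1$, so each window has at most $\ell$ candidates.

For each set $\Sigma$ of $s_c$ variables, let $\mathcal F_a$ consist of the restrictions to $\Sigma$ of the candidates on $W_a$, with $\mathcal F_a$ empty if $W_a$ is not proper. Let $Q_\Sigma$ be the polynomial given by Lemma~\ref{lem:interp}. An assignment $z$ on $W_a$ \emph{passes} if $Q_\Sigma(a,z|_\Sigma)=0$ for every $\Sigma$ all of whose variables receive values from $z$. By Lemma~\ref{lem:few} and Item 1 of Lemma~\ref{lem:interp},
\begin{equation}\label{eq:pass}
\text{at most }2^{d_cL}p^{s_c}\text{ assignments with a given window and domain pass.}
\end{equation}

The stage builds a set $E_c\subseteq I_c\times[N]$ of pairs. A position is \emph{saturated} if it occurs in $2r_c$ pairs of $E_c$. A pair $(i,j)$ is \emph{free} if it is not in $E_c$ and $j$ is not saturated.

\begin{algorithm}[h]
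\caption{Decode}\label{alg}
\KwIn{The multipliers $\mathbf v$ and a received word $\mathbf y\in K^N$ with $N\le2n$.}
\KwOut{A message $f$, or ``FAIL''.}
\For{$c=M,M-1,\dots,1$}{
Form the candidates and compute $Q_\Sigma$ for every set $\Sigma$ of $s_c$ variables.\\
$E_c\leftarrow\varnothing$.\\
\While{some placement on a window in $I_c$ has more than $\eta L$ pairs, all of them free, and induces a passing assignment}{
Choose the first such placement and add its pairs to $E_c$.
}
\For{$i\in I_c$}{
If $i$ occurs in at most $T_c$ pairs of $E_c$, set $S_i\leftarrow\{0\}\cup\{w_iy_j:(i,j)\in E_c\}$. Otherwise set $S_i\leftarrow\{0\}$.
}
}
Use Lemma~\ref{lem:LR} to find all $f\in K[X]_{<k}$ with $f(i)\in S_i$ for at least $k+\gamma n$ indices.\\
Output one whose codeword shares at least $(n+N-t)/2$ symbols with $\mathbf y$ as a multiset, or ``FAIL'' if there is none.
\end{algorithm}

Placements are injective, so no position ever occurs in more than $2r_c$ pairs. Hence $|E_c|\le4r_cn$, and the while loop runs at most $4r_cn/(\eta L)$ times.

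\subsection{Saturated positions}

The decoder may miss the true index of a symbol whose position is saturated. We now show that this happens to at most about $k$ nonzero symbols. The first step is to describe each stage with few bits.

\begin{defn}[Transcript]
The \emph{view} of stage $c$ consists of $N$, the values $\lambda_c(y_j)$ for $j\in[N]$, and the sets $\lambda_c(S_i)$ for $i\in I_{c+1}\cup\dots\cup I_M$. The \emph{transcript} of stage $c$ consists of its view and the sequence of windows and placements chosen in the while loop, with their induced assignments.
\end{defn}

\begin{lemma}\label{lem:transcript}
There is a set $\mathcal T_c$, depending only on the multipliers in $I_1\cup\dots\cup I_{c-1}$, that contains the transcript of stage $c$ for every received word and every choice of the other multipliers, and satisfies
$$|\mathcal T_c|\le|K_c|^{\eta n/300}.$$
\end{lemma}

\begin{proof}
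Recall that $|K_c|=p^{m/D_c}$. Each set $\lambda_c(S_i)$ in the view consists of $0$ and at most $T_{c+1}$ other vectors. By \eqref{eq:const}, the number of views is at most
$$(2n+1)\,p^{2nd_c}\,p^{T_{c+1}nd_c}\le p^{(T_{c+1}+3)nm/r_c}=|K_c|^{\eta n/600}.$$

If $i$ lies in a class below $I_c$, then $w_i\in K_{c-1}$, so $\lambda_c(w_iy_j)=w_i\lambda_c(y_j)$ by Lemma~\ref{lem:proj}. The view and the lower multipliers therefore determine all candidates, all the polynomials $Q_\Sigma$, and the set of passing assignments.

Given the view, each step of the while loop selects a window, a placement and a passing assignment, or stops. By \eqref{eq:pass}, the number of options is at most $n\ell\,2^{d_cL}p^{s_c}+1$. We have $n\le\ell\le2^{s_c}$ and $d_cL\le s_c/\theta$, so this is at most $2^{(3+1/\theta)s_c}p^{s_c}\le p^{2s_c}$ for large $n$. By \eqref{eq:s}, the number of possible sequences is at most
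$$p^{2s_c\cdot4r_cn/(\eta L)}\le p^{16\theta mn/\eta}=p^{\eta mn/(600D_0)}\le|K_c|^{\eta n/600}.$$
Multiplying the two bounds proves the lemma.
\end{proof}

A \emph{run} is any tuple $(f,\mathbf y,G,\pi)$ with $f\in K[X]_{<k}$, $N\le2n$ and $\pi$ injective that satisfies \eqref{eq:run}. For a run, define
$$\mathcal B_c=\{i\in G\cap I_c:\ f(i)\ne0\text{ and }\pi(i)\text{ is saturated at the end of stage }c\},\qquad b_c=|\mathcal B_c|.$$

\begin{prop}\label{prop:bad}
The probability that $\mathbf v$ is in general position and some run has $b_1+\dots+b_M>k+M\eta n$ is at most $2^{-2n}$.
\end{prop}

\begin{proof}
Suppose that this event occurs, and fix such a run. We will compute many multipliers from the other multipliers and a short certificate.

\emph{Step 1: choosing a class.} Write $b_{<c}=b_1+\dots+b_{c-1}$. Some $c$ satisfies
\begin{equation}\label{eq:excess}
b_c\ge\max\{0,k-b_{<c}\}+\eta n.
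\end{equation}
Indeed, otherwise $b_{<c+1}\le\max\{b_{<c},k\}+\eta n$ for all $c$, and the total is at most $k+M\eta n$. Fix such a $c$ and write $r=r_c$.

\emph{Step 2: choosing the multipliers to compute.} Say that a set $F\subseteq\mathcal B_c$ \emph{hides} an index $i\in\mathcal B_c$ if $F$ contains more than $r$ of the $2r$ indices paired with $\pi(i)$ in $E_c$. Choose $F$ uniformly among the subsets of $\mathcal B_c$ of size $\varphi=\lfloor\eta n/16\rfloor$, and put $\rho=\varphi/b_c\le1/16$. A given index is hidden with probability at most
$$\binom{2r}{r+1}\rho^{r+1}\le4^r16^{-r}\rho\le\rho/4.$$
So some $F$ hides at most $\varphi/4$ indices, and we fix it.

Let $F'$ be the set of elements of $F$ that are not hidden. Then $|F'|\ge3\varphi/4\ge\eta n/25$. By \eqref{eq:excess}, the set $\mathcal B_1\cup\dots\cup\mathcal B_c$ has at least $k+\eta n$ elements. Removing $F$ and the hidden indices leaves at least $k$ of them. Let $H$ consist of $k$ of the remaining indices.

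\emph{Step 3: the certificate.} The certificate consists of the transcripts of stages $1,\dots,c$, the sets $F'$ and $H$, and the restriction of $\pi$ to $F'\cup H$. We claim that the certificate and the multipliers outside $F'$ determine the multipliers in $F'$.

Let $i\in F'\cup H$ lie in class $I_{c'}$, where $c'\le c$. At least $r_{c'}$ indices $i'\notin F'$ are paired with $\pi(i)$ in $E_{c'}$. For $c'<c$ this holds because $F'\subseteq I_c$, and for $c'=c$ it holds because $i$ is not hidden. The transcript of stage $c'$ records these pairs and the values $\lambda_{c'}(w_{i'}y_{\pi(i)})$. By Lemma~\ref{lem:proj}, we obtain $y_{\pi(i)}$.

Since $H\cap F'=\varnothing$, we now know $f(i)=w_iy_{\pi(i)}$ for the $k$ indices of $H$, and hence we know $f$. For $i\in F'$ we have $f(i)\ne0$, so $v_i=y_{\pi(i)}/f(i)$. This proves the claim.

\emph{Step 4: the union bound.} Fix $c$ and condition on the multipliers in the classes below $I_c$. This fixes $\mathcal T_1,\dots,\mathcal T_c$. Each field in the tower has at least twice the degree of the previous one, so Lemma~\ref{lem:transcript} leaves at most $|K_c|^{2\eta n/300}$ choices for the transcripts. There are at most $(4n+1)^n$ choices for the rest of the certificate, and this is at most $|K_c|^{\eta n/300}$ since $C_0$ is large. In all there are at most $|K_c|^{\eta n/100}$ certificates.

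Fix a certificate, and condition also on all multipliers outside its set $F'$. By Step 3, at most one value of $(v_i)_{i\in F'}$ gives a vector in general position for which some run produces this certificate. That value has probability at most $(|K_c|-1)^{-\eta n/25}\le|K_c|^{-\eta n/50}$. Summing over certificates and over $c$ bounds the probability of the event by $M|K_0|^{-\eta n/100}\le2^{-2n}$.
\end{proof}

\begin{rmk}
The union bound is over transcripts, and each transcript is shared by many messages and received words. This is why the errors may depend arbitrarily on the multipliers. The transcripts are short because $\lambda_c$ commutes with the multipliers of all lower classes.
\end{rmk}

\subsection{Proof of Theorems~\ref{thm:poly} and~\ref{thm:perm}}\label{sec:proof}

The rest of the analysis is deterministic.

\begin{lemma}[Behavior of Algorithm~\ref{alg}]\label{lem:behavior}
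Let $\mathbf y$ be produced from the codeword of $f$ by a $(B,t)$-adversary, and suppose that $b_1+\dots+b_M\le k+M\eta n$. Then, after the last stage, $f(i)\in S_i$ for at least $k+\gamma n$ indices $i$.
\end{lemma}

\begin{proof}
Let $U_c=\{i\in G\cap I_c:f(i)\notin S_i\}$. We prove by downward induction on $c$ that
\begin{equation}\label{eq:U}
|U_c|\le b_c+5\eta n.
\end{equation}
Any sum of the right-hand sides of \eqref{eq:U} over distinct classes is at most
\begin{equation}\label{eq:sum}
k+6M\eta n=k+2n/M\le k+\epsilon n/4.
\end{equation}
Assume \eqref{eq:U} for all classes above $I_c$. Call an assignment $z$ \emph{correct} if $z(i)=\lambda_c(f(i))$ throughout its domain.

\emph{Step 1: correct assignments pass.} Let $A=G\setminus(I_c\cup U_{c+1}\cup\dots\cup U_M)$. We have $|G|\ge2k+\epsilon n$ and $|I_c|\le\epsilon n/4$, so \eqref{eq:sum} gives $|A|\ge k+\epsilon n/2$.

For every regular window $W_a$ outside $I_c$, the correct assignment with domain $W_a\cap A$ is a candidate. In a lower class, it is induced by the restriction of $\pi$. In a higher class, we have $f(i)\in S_i$ on $A$.

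Apply $\lambda_c$ to the coefficients of $f$, and let $f_1,\dots,f_{d_c}\in\F_p[X]_{<k}$ be the coordinates of the result. Put $h_{\nu,u}(X)=f_\nu(X+u)$. Since $a+u\in\F_p$, a correct assignment on $W_a$ gives $Y_{\nu,u}$ the value $h_{\nu,u}(a)$ whenever it gives it a value. By Lemma~\ref{lem:regular}, for each $u\in[0,L-1]$ the number of regular windows $W_a$ with $a+u\in A$ is at least
$$|A|-3\eta n\ge k+\gamma n.$$
All these windows lie outside $I_c$. Summing over the variables of a set $\Sigma$ shows that the hypothesis in Item 2 of Lemma~\ref{lem:interp} holds. Hence every $Q_\Sigma$ vanishes identically when each $Y_{\nu,u}$ is replaced by $h_{\nu,u}(X)$. It follows that every correct assignment passes, including those on windows in $I_c$.

\emph{Step 2: few true pairs stay free.} Let $P$ be the set of $i\in G\cap I_c$ for which $(i,\pi(i))$ is free at the end of stage $c$. Let $W\subseteq I_c$ be a regular window. The restriction of $\pi$ to $P\cap W$ is a placement with only free pairs. It induces a correct assignment, which passes. Since the while loop has stopped, $|P\cap W|\le\eta L$.

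Every index lies in exactly $L$ windows. There are at most $n$ regular windows and at most $3\eta n$ others, so
$$L|P|\le n\cdot\eta L+3\eta n\cdot L.$$
Thus $|P|\le4\eta n$.

\emph{Step 3: counting.} Let $i\in U_c\setminus P$. Since $0\in S_i$, we have $f(i)\neq0$. If $\pi(i)$ is saturated, then $i\in\mathcal B_c$. Otherwise $(i,\pi(i))\in E_c$. As $w_iy_{\pi(i)}=f(i)\notin S_i$, the index $i$ must then occur in more than $T_c$ pairs. At most $4r_cn/T_c=\eta n$ indices do so. This proves \eqref{eq:U}.

Finally, by \eqref{eq:sum}, we have $f(i)\in S_i$ for at least $|G|-k-\epsilon n/4\ge k+\gamma n$ indices.
\end{proof}

We can now state the full result. Theorem~\ref{thm:poly} is the case $B=\lceil n/\log n\rceil$, and Theorem~\ref{thm:perm} is the case $B=n$.

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1)$, and let $n$ be sufficiently large. Let $B\in[n]$, let $k\ge1$ satisfy $2k\le(1-\epsilon)n$, and put $t=\lfloor(1-\epsilon)n\rfloor-2k$. Construction~\ref{constr} runs in expected time $n^{O_\epsilon(1)}$ and outputs an $[n,k]$ GRS code over a field of size
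$$n^{O_\epsilon\left(1+\frac{B\log n}{n}\right)}.$$
With probability at least $1-2^{-n}$, both of the following hold.
\begin{itemize}
\item[1.] The code is robust against the $t$-permutation-insdel adversary.
\item[2.] For every message and every action of a $(B,t)$-adversary, Algorithm~\ref{alg} outputs the message in time $n^{O_\epsilon(1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
The field size follows from \eqref{eq:L}. The field $K$ can be built from a random irreducible polynomial, and its subfields can be found by linear algebra as fixed spaces of powers of the Frobenius map. A draw is in general position with probability at least $1/2$. So the construction takes expected polynomial time, and conditioning on general position at most doubles the probability of any event. The bad events of Propositions~\ref{prop:robust} and~\ref{prop:bad} therefore have total probability at most $4\cdot2^{-2n}\le2^{-n}$. Assume that neither occurs. Then Item 1 holds.

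By Lemmas~\ref{lem:behavior} and~\ref{lem:LR}, the list computed by the algorithm contains the message $f$. Its codeword shares at least $|G|\ge(n+N-t)/2$ symbols with $\mathbf y$. Any two codewords with this property share at least $n-t$ symbols with each other. By Item 1, no other codeword has the property, so the algorithm outputs $f$.

It remains to bound the running time. By \eqref{eq:L}, each stage has $d_cL=O_\epsilon(\log n)$ variables. There are thus polynomially many sets $\Sigma$, and each $Q_\Sigma$ is computed in polynomial time by Lemma~\ref{lem:interp}. The while loop runs $O_\epsilon(n)$ times, and each iteration examines at most $n\ell$ placements. The lists have size at most the constant $T_1+1$, so Lemma~\ref{lem:LR} also takes polynomial time.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We have shown that GRS codes of every rate below $1/2$ can be decoded in polynomial time within $\epsilon n$ of the half-Singleton bound. Symbols of $O_\epsilon(\log n)$ bits suffice for insdel errors, and symbols of $O_\epsilon(\log^2n)$ bits suffice when arbitrary permutations are allowed as well. Several questions remain.

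\begin{itemize}
\item[1.] \emph{Removing the multipliers.} Proposition~\ref{prop:bad} needs independent randomness in each coordinate, while the interpolation needs structured evaluation points. Multipliers let us have both. It is open whether RS codes of constant rate over polynomial-size fields admit such a decoder.

\item[2.] \emph{Arbitrary permutations over polynomial-size alphabets.} Our interpolation needs $\Theta(\log n)$ variables. When the pieces are short, they must come from the coordinates of a few symbols. We do not know how to avoid the resulting factor $\log n$ in Theorem~\ref{thm:perm}.

\item[3.] \emph{Explicit multipliers.} We can check general position efficiently, but we do not know how to certify the conclusions of Propositions~\ref{prop:robust} and~\ref{prop:bad}.

\item[4.] \emph{The dependence on $\epsilon$.} The recursion \eqref{eq:const} makes the exponent of the field size doubly exponential in $1/\epsilon$. Without efficient decoding, linear-size fields suffice for insdel errors~\cite{CGLZ}.
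\end{itemize}

\end{document}
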